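\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bp}{\langle A\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\quad}

\begin{document}

\begin{center}
{\Large\bfseries Skin Uniformity from Touching Balls}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

{\small\tableofcontents}

\section{Introduction}

From dimension seven on, an area minimizing hypersurface $H$ may have a singular set $\Sigma$, near which its curvature is unbounded. For analysis on $H\setminus\Sigma$ one needs to travel between any two points without long detours and without coming needlessly close to highly curved places. The main theorem of Lohkamp's paper \cite{L1}, the \emph{skin uniformity} of $H\setminus\Sigma$, says that this is always possible. We give a short proof that takes from geometric measure theory only textbook facts.

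\head{Earlier Work}
The only proof known to us is Lohkamp's, in \cite{L1}, Ch.~4.3. He returns to the theorem in \cite{L2} and extends it to almost minimizers, which we do not consider. His proof quotes three substantial theorems. Two are due to Bombieri and Giusti \cite{BG}: the indecomposability of minimizing boundaries, and the isoperimetric inequality on them. The third is Simon's strict maximum principle \cite{Si2}, which separates the boundaries in the local decomposition of a current and itself depends on the Harnack inequality of \cite{BG}. To these the proof adds a non-extinction lemma, a compactness argument that joins points of controlled curvature, a second one that supplies such points through a volume estimate, and a separate case analysis for compact $H$.

We keep Lohkamp's plan of finding curves at one scale by compactness and chaining them over dyadic scales. The rest is replaced by two observations.
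\begin{itemize}
\item A point where a largest ball in the complement touches $H$ is regular, and this persists in limits. With these points as stations, one compactness argument and a geometric series give the curves.
\item If two components of the regular set are close at one point, they are close on a set of definite volume. This one elementary estimate gives all the connectivity that is needed.
\end{itemize}

\subsection{Overview of the Argument}

\head{Touching Balls}
The compactness argument lifts a curve from the regular set of a limit hypersurface. The endpoints must therefore not drift into the singular set of the limit. In \cite{L1} this is prevented by curvature bounds, which first have to be found and then have to be carried to the limit. We choose the endpoints by a purely metric rule, which passes to Hausdorff limits by continuity. The regularity of nearest points, on which the rule is based, is classical. It is used, for example, in Gromov's proof of the L\'evy--Gromov inequality \cite{Gr}.

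\head{Distances between Components}
Colding and Minicozzi \cite{CM} showed that the $n$-th root of the distance to a smooth proper minimal hypersurface in $\R^{n+1}$ is superharmonic on any disjoint minimal hypersurface. See \cite{HL} for a logarithmic forerunner. We prove a Riemannian version by inserting one free parameter into Frankel's second variation argument \cite{Fr}, and then apply the mean value inequality of Michael and Simon \cite{MS}, whose short proof we include. The idea of using a mean value inequality in place of the Bombieri--Giusti theory goes back to Ilmanen \cite{Il}, who applied one to Jacobi fields on tangent cones. Here it is applied on $H$ itself, so neither Jacobi fields nor a dimension reduction occur.

\subsection{Statement of the Result}

\head{Setting}
Let $M^{n+1}$ be a complete smooth Riemannian manifold with distance $d_M$. Balls $B_r(x)$ and distances to sets are taken in $M$. We write $\Vol$ for $n$-dimensional Hausdorff measure and $\omega_n$ for the volume of the unit ball in $\R^n$.

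An \emph{area minimizer} $H\subset M$ is the support of a locally mass minimizing integer rectifiable $n$-current $T\ne0$ with $\partial T=0$. A point of $H$ is \emph{regular} if $H$ is a smooth embedded hypersurface near it. The other points form $\Sigma=\Sigma_H$. A \emph{minimizing boundary} in an open set $U$ is the support of a current $\partial\llbracket E\rrbracket\neq0$ in $U$, with $E\subset U$, that minimizes mass under compactly supported changes. As in \cite{L1}, we consider $\cH_n=\cH_n^c\cup\cH_n^{\R}$, where
\begin{itemize}
\item $\cH^c_n$ consists of the compact connected area minimizers,
\item $\cH^{\R}_n$ consists of the minimizing boundaries in all of $M=\R^{n+1}$.
\end{itemize}
We denote the intrinsic distance of $H$ by $d_H$, so that $d_M\le d_H$.

\head{Skin Transforms}
A skin transform assigns to each $H\in\cH_n$ a continuous function $\bp_H$ on $H\setminus\Sigma$ that dominates the norm of the second fundamental form and obeys the axioms (S1)--(S5) of \cite{L1}, Definition~1. We need only two of their consequences.

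\head{Definition 1 (Admissible Weights)}
{\itshape An assignment $\bp$ of functions $\bp_H:H\setminus\Sigma\to[0,\infty)$ to all $H\in\cH_n$ is \textbf{admissible} if the following holds.
\begin{description}
\item[(W1)] $\bp_{\lambda H}=\lambda^{-1}\bp_H$ for all $\lambda>0$.
\item[(W2)] Let $H_i\to H_\infty$ be a sequence in $\cH_n$ that is constant or converges as in Fact~IV of the appendix. If $z_i\in H_i$ tend to a regular point of $H_\infty$, then $\limsup_i\bp_{H_i}(z_i)<\infty$.
\end{description}
We put $\delta_{\bp}=1/\bp\in(0,\infty]$.}

\medskip
Every skin transform is admissible. Property (W1) is part of (S2). Property (W2) follows from the naturality axiom (S5), by which $\bp_{H_i}$ converges locally uniformly to $\bp_{H_\infty}$ on the regular set.

\head{Theorem 1 (Skin Uniformity)}
{\itshape Let $\bp$ be a skin transform, or any admissible weight, and let $H\in\cH_n$. There is a constant $c\geq1$ such that any two distinct points $p,q\in H$ are joined by a curve $\gamma:[0,l]\to H$, parametrized by arc length, with $\gamma((0,l))\subset H\setminus\Sigma$ and
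\begin{itemize}
\item \textbf{Quasi-Geodesic:}\quad $l\le c\cdot d_M(p,q)\le c\cdot d_H(p,q)$,
\item \textbf{Double Cone:}\quad $\min\{t,l-t\}\le c\cdot\delta_{\bp}(\gamma(t))$ for $0<t<l$.
\end{itemize}
In particular, $H$ and $H\setminus\Sigma$ are rectifiably connected, $H\setminus\Sigma$ is $c$-skin uniform, and a compact $H$ has finite intrinsic diameter. For $H\in\cH_n^{\R}$, the constant depends only on $n$ and on the assignment $\bp$.}

\head{Remark 1}
This is Theorem~2 of \cite{L1} together with its two supplements in Ch.~4.2 there, on singular endpoints and on the Euclidean constant. By Fact~IV the weight $1/\dist(\cdot,\Sigma)$ is also admissible, although it is not a skin transform. So the ordinary uniformity of $H\setminus\Sigma$ is another special case.

\head{Organization of the Paper}
Chapter~\ref{conn} proves that $H\setminus\Sigma$ is connected. Chapter~\ref{curves} deduces Theorem~1. The appendix states, as Facts I--V, the standard results we quote.

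\section{Sheets and Connectivity}\label{conn}

This chapter proves the following qualitative statement. It is known, as a consequence of \cite{BG} and \cite{Si2}, but our proof uses neither.

\begin{proposition}[Connectivity]\label{P}
Let $H\in\cH_n$. Then $H\setminus\Sigma$ is connected, and each point of $H$ has a neighborhood in which $H$ is a minimizing boundary.
\end{proposition}

\subsection{Nearest Points and Sheets}

\begin{lemma}[Touching Balls]\label{touch}
Let $y$ be a point of a set $H\subset M$ nearest to some $w\notin H$. If $H$ is a minimizing boundary near $y$, then $y$ is regular.
\end{lemma}

\begin{proof}
Move $w$ towards $y$ along a shortest geodesic. This gives a smoothly bounded open ball that misses $H$ and has $y$ on its boundary. Hence a tangent cone $C$ at $y$ lies in a half-space $\{\langle x,e\rangle\ge0\}$. The position vector $x$ is tangent to $C$, so the first variation formula gives
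\[
0=\int_C\operatorname{div}_C\bigl((1-|x|^2)_+^2\,e\bigr)=-4\int_C(1-|x|^2)_+\langle x,e\rangle .
\]
Thus $C\subset e^\perp$. By Fact~III, $C$ is this hyperplane, and by Fact~IV, $y$ is regular.
\end{proof}

For the rest of the chapter we work in an open set $U$. If $H\in\cH_n^{\R}$, then $U=\R^{n+1}$. If $H\in\cH_n^c$, then $U$ is a small convex ball, around a given point of $H$, in which $T$ minimizes mass. A \emph{sheet} is a connected component $N$ of $U\cap H\setminus\Sigma$. Its closure $\overline N$ is taken in $U$, so that $\overline N\setminus N\subset\Sigma$.

\begin{lemma}[Sheets]\label{sheet}
The closure of a sheet $N$ is a minimizing boundary in $U$.
\end{lemma}

\begin{proof}
Let $S$ be the restriction of $T$ to $N$, as a current in $U$. Near each regular point $S$ equals $T$ or $0$. So $\partial S$ is supported in $\Sigma$, and it vanishes by Facts I and~III. Let $Q=\partial\llbracket E\rrbracket$ be a non-zero term in the decomposition of $S$ from Fact~II. The mass measures satisfy $\|T\|=\|Q\|+\|T-Q\|$. Hence $Q$ is minimizing, since a better competitor for $Q$ would give one for $T$. The support of $Q$ lies in $\overline N$, and it meets $N$ because $\Vol(\Sigma)=0$. By the constancy theorem it contains $N$, and so it equals $\overline N$.
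\end{proof}

\subsection{The Distance between Two Sheets}

Let $F=d_M^2$ on $U\times U$. For $z,y\in U$, identify $T_zM$ and $T_yM$ by parallel transport along the shortest geodesic $\sigma:[0,1]\to U$ between them. For $U$ small there is a $K\ge0$ such that
\begin{equation}\label{hess}
\Bigl|\Hess F\bigl((X,Y),(X,Y)\bigr)-2|X-Y|^2\Bigr|\le\frac Kn\,F\cdot\bigl(|X|^2+|Y|^2\bigr)
\end{equation}
for all $X\in T_zM$ and $Y\in T_yM$. For $U=\R^{n+1}$ we take $K=0$.

This is the second variation formula. The Hessian equals $2\int_0^1(|J'|^2-\langle \mathrm{Rm}(J,\sigma')\sigma',J\rangle)\,dt$, where $J$ is the Jacobi field with end values $X,Y$. Since $|\sigma'|^2=F$, the Jacobi equation shows that $J$ differs in $C^1$ from the affine interpolation of $X$ and $Y$ by $O(F\cdot(|X|+|Y|))$.

Now let $N\ne N'$ be two sheets. The function $h=\dist(\cdot,N')$ is positive on $N$. The operators $\nabla$ and $\Delta$ are those of $N$. In the next two lemmas we fix $x\in N$ and $R>0$ with
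\begin{equation}\label{range}
h(x)\le R,\qquad B_{4R}(x)\subset U,\qquad 4KR^2\le1 .
\end{equation}

\begin{lemma}[Distance Inequality, cf.\ \cite{CM}]\label{dist}
At each $z\in N\cap B_R(x)$, the function $h^{1/n}|_N$ is touched from above by a smooth function $u$, defined near $z$, with $\Delta u(z)\le Ku(z)$.
\end{lemma}

\begin{proof}
By \eqref{range}, the distance $h(z)$ is attained at some $y\in\overline{N'}$. By Lemmas \ref{sheet} and~\ref{touch}, $\overline{N'}$ is a smooth minimal hypersurface near $y$. The geodesic from $z$ to $y$ meets it orthogonally.

Let $\theta\in[0,\pi/2]$ be the angle between the hyperplanes $T_zN$ and $T_y\overline{N'}$. Choose orthonormal bases $(e_i)$ and $(e_i')$ of them with $e_i=e_i'$ for $i<n$ and $\langle e_n,e_n'\rangle=\cos\theta$. Put $\lambda=(n-1+\cos\theta)/n\in[0,1]$. Using the exponential maps of the two hypersurfaces, define near $z$
\[
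\Phi\Bigl(\exp_z\sum t_ie_i\Bigr)=\exp_y\sum\lambda t_ie_i',\qquad f=F\bigl(\,\cdot\,,\Phi(\cdot)\bigr).
\]
Then $f$ is smooth and $f\ge h^2$, with equality at $z$. The first variation formula gives $|\nabla f|^2=4f\sin^2\theta$ at $z$.

We compute $\Delta f(z)=\sum\partial^2f/\partial t_i^2$. The accelerations in $M$ of the coordinate lines add up to multiples of the two mean curvature vectors, which vanish. So only the Hessian of $F$ contributes, and \eqref{hess} gives
\[
\Delta f\le2\sum|e_i-\lambda e_i'|^2+2Kf=2n(1-\lambda^2)+2Kf .
\]
Put $\beta=1/(2n)$. We have $n(1-\lambda)=1-\cos\theta$ and $1+\lambda\le2(1-\beta)(1+\cos\theta)$. Therefore
\[
2n(1-\lambda^2)\le4(1-\beta)\sin^2\theta=(1-\beta)|\nabla f|^2/f .
\]
Hence $u=f^\beta$ satisfies, at $z$,
\[
\Delta u=\beta f^{\beta-1}\bigl(\Delta f-(1-\beta)|\nabla f|^2/f\bigr)\le2\beta Ku\le Ku.\qedhere
\]
\end{proof}

\begin{lemma}[Closeness Spreads]\label{spread}
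We have
\[
\Vol\{z\in N\cap B_R(x)\,:\,h(z)<4^nh(x)\}\ \ge\ \omega_nR^n/5 .
\]
\end{lemma}

\begin{proof}
For $w\in\overline{B_R(x)}$ let $\rho_w=d_M(w,\cdot)$, and let $\rho=\rho_x$. Since $N$ is minimal, \eqref{hess} with $Y=0$ gives
\begin{equation}\label{rho}
\Delta\rho_w^2\ge2n-K\rho_w^2\ge2n-1\quad\text{on }N\cap B_R(x).
\end{equation}

We first screen off $\Sigma$ by a potential, as one does for polar sets. If $\Sigma$ misses $\overline{B_R(x)}$, let $G=0$. Otherwise $n\ge7$, and by Fact~I we can cover $\Sigma\cap\overline{B_R(x)}$ by finitely many balls $B_{r_j}(w_j)$, centered in this set, with $\sum r_j^{n-3}$ as small as we like. Put
\[
G=4\sum_j(r_j/\rho_{w_j})^{n-3}.
\]
Then $G\ge4$ on these balls. As $x\notin\Sigma$, we can arrange that $G(x)\le1$. Also $\Delta G\le0$ on $N\cap B_R(x)$, because \eqref{rho} gives
\[
\Delta\rho_w^{3-n}=-\tfrac{n-3}2\,\rho_w^{1-n}\bigl(\Delta\rho_w^2-(2n-2)|\nabla\rho_w|^2\bigr)\le0 .
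\]

On $N\cap B_R(x)$ consider the locally Lipschitz function
\[
v=\Bigl(3+4K\rho^2-\bigl(h/h(x)\bigr)^{1/n}-G\Bigr)_+ .
\]
It vanishes near $\Sigma$, and it satisfies $v\le4$ and $v(x)\ge1$. At a point where $v>0$ we have $h<4^nh(x)$. There, by Lemma~\ref{dist} and \eqref{rho}, $v$ is touched from below by a smooth function with Laplacian at least $4K(2n-1)-4K\ge0$. At all other points it is touched from below by $0$. Thus $v$ is weakly subharmonic, by Fact~V.

It remains to apply the mean value inequality. Let $m(s)=\int_{N\cap B_s(x)}v$. As $v$ vanishes near $\Sigma$, we may test with $(s^2-\rho^2)_+$. With the coarea formula and \eqref{rho} we get, for almost every $s<R$,
\begin{align*}
0\le\int_{\{\rho<s\}}\langle\nabla v,\nabla\rho^2\rangle
&=2s\int_{\{\rho=s\}}v\,|\nabla\rho|-\int_{\{\rho<s\}}v\,\Delta\rho^2\\
&\le2s\,m'(s)-(2n-Ks^2)\,m(s).
\end{align*}
Since $m$ is non-decreasing, this integrates to show that $e^{Ks^2/4}s^{-n}m(s)$ is non-decreasing. Its limit as $s\to0$ is $\omega_nv(x)\ge\omega_n$. Hence
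\[
4\Vol\{v>0\}\ge m(R)\ge e^{-1/16}\omega_nR^n\ge\tfrac45\,\omega_nR^n.\qedhere
\]
\end{proof}

\subsection{Connectivity of the Regular Set}

We prove Proposition~\ref{P} by using Lemma~\ref{spread} once with $h(x)\to0$ and once with $R\to\infty$.

\head{Compact Hypersurfaces}
Let $p\in H\in\cH_n^c$. Choose $U$ around $p$, and choose $R$ with $B_{5R}(p)\subset U$ and $4KR^2\le1$. If several sheets meet $B_{R/2}(p)$, then by Lemma~\ref{spread} each of them has volume at least $\omega_nR^n/5$ in $B_{2R}(p)$. So only finitely many sheets meet $B_{R/2}(p)$. Regular points are dense, and hence $p\in\overline N$ for some sheet $N$.

Suppose that also $p\in\overline{N'}$ with $N'\ne N$. Then $h(x)\to0$ as $x\in N$ tends to $p$, and Lemma~\ref{spread} gives
\[
\Vol\bigl(N\cap B_{2R}(p)\cap\{h<\varepsilon\}\bigr)\ge\omega_nR^n/5\quad\text{for all }\varepsilon>0 .
\]
This is impossible, since these sets have finite volume and decrease to the empty set as $\varepsilon\to0$.

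Thus some open neighborhood $V\subset U$ of $p$ meets no sheet but $N$. Then $H\cap V=\overline N\cap V$, which is a minimizing boundary by Lemma~\ref{sheet}. Moreover, if $p$ lies in the closure of a component $W$ of $H\setminus\Sigma$, then $N\subset W$, and this closure contains $H\cap V$. The closure of $W$ is therefore open in the connected set $H$, and so it equals $H$. This forces $W=H\setminus\Sigma$.

\head{Euclidean Hypersurfaces}
Let $H\in\cH_n^{\R}$. It is a minimizing boundary by definition. Suppose it has two sheets $N\neq N'$, and translate so that $0\in N$. By Fact~IV, a subsequence of $H_k=k^{-1}H$ converges to some $H_\infty$ as $k\to\infty$. By Lemma~\ref{spread} with $x=0$ and $R=k$, the sets
\[
Z_k=\{z\in k^{-1}N\cap B_1(0)\,:\,\dist(z,k^{-1}N')<4^nh(0)/k\}
\]
have volume at least $\omega_n/5$ for large $k$. The volume measures converge, and $\Sigma_{H_\infty}$ is a closed null set. So for large $k$ the $Z_k$ do not lie in a fixed small neighborhood of $\Sigma_{H_\infty}$. Hence some points $z_k\in Z_k$ subconverge to a regular point of $H_\infty$.

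In a fixed neighborhood of that point, $H_k$ is a connected smooth graph for large $k$. This graph contains $z_k\in k^{-1}N$ and, by the definition of $Z_k$, also points of $k^{-1}N'$. That contradicts $N\ne N'$.\qed

\section{From Touching Balls to Uniform Curves}\label{curves}

We now mark one point of $H$ for each location and scale, and join neighboring marks.

\subsection{Anchors and Links}

\begin{definition}[Anchors]
For $x\in H$ and $r>0$, choose a point $w\in\overline{B_r(x)}\subset M$ farthest from $H$, and then a point $a(x,r)\in H$ nearest to $w$. We call $a(x,r)$ an \textbf{anchor}.
\end{definition}

Any choices are allowed. Since $\dist(w,H)\le d_M(w,x)\le r$, we have
\begin{equation}\label{near}
d_M\bigl(x,a(x,r)\bigr)\le2r .
\end{equation}

\begin{lemma}[Links]\label{link}
For $H\in\cH_n$ there is a $\Lambda\ge1$ with the following property. Let $x,y\in H$ and $r,s>0$ satisfy
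\[
d_M(x,y)\le r\le\diam_MH,\qquad r/2\le s\le2r .
\]
Then $a(x,r)$ and $a(y,s)$ are joined in $H\setminus\Sigma$ by a curve of length at most $\Lambda r$ on which $\bp\le\Lambda/r$. One constant $\Lambda$ serves for all $H\in\cH_n^{\R}$.
\end{lemma}

\begin{proof}
Suppose the statement fails with $\Lambda=i$ for data $H_i,x_i,y_i,r_i,s_i$ and anchors $a_i=a(x_i,r_i)$, $b_i=a(y_i,s_i)$. Here either all $H_i$ lie in $\cH_n^{\R}$, or all equal one $H\in\cH_n^c$. We pass to subsequences freely.

\head{Step 1 (A Limit)}
If $H$ is compact and $r_i$ has a positive limit, put $H_\infty=H$. In the other cases rescale by $1/r_i$ around $x_i$, which by (W1) does not affect the statement. Fact~IV then gives a limit $H_\infty\in\cH_n^{\R}$. It applies to compact $H$ because, by Proposition~\ref{P}, $H$ is a minimizing boundary near $\lim x_i$. In every case we now have
\[
H_i\to H_\infty\in\cH_n,\qquad r_i\to r>0,\qquad s_i\to s>0,
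\]
and $x_i,y_i,a_i,b_i$ converge to points $x,y,a,b\in H_\infty$.

\head{Step 2 (The Limit Anchors Are Regular)}
Let $w_i\to w$ be the points used to define $a_i$. The functions $\dist(\cdot,H_i)$ converge locally uniformly to $\dist(\cdot,H_\infty)$. So $a$ is a point of $H_\infty$ nearest to $w$, and
\[
\dist(w,H_\infty)\ge\dist(w',H_\infty)\quad\text{for all }w'\in B_r(x).
\]
As $H_\infty$ contains no ambient ball, $w\notin H_\infty$. By Proposition~\ref{P} and Lemma~\ref{touch}, $a$ is regular. The same argument applies to $b$.

\head{Step 3 (Lifting a Curve)}
By Proposition~\ref{P}, a smooth curve $\gamma$ joins $a$ to $b$ in the regular set of $H_\infty$. Near $\gamma$ and for large $i$, $H_i$ is a single normal graph over $H_\infty$, and these graphs converge smoothly. The foot points of $a_i$ and $b_i$ tend to $a$ and $b$. Extend $\gamma$ by short arcs to these foot points and lift it to the graph.

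This gives curves $\gamma_i$ of bounded length from $a_i$ to $b_i$ in the regular set of $H_i$. Any points $z_i\in\gamma_i$ subconverge to a point of $\gamma$, so (W2) gives $\limsup_i\sup_{\gamma_i}\bp_{H_i}<\infty$. For large $i$ this contradicts the choice of the data.
\end{proof}

\subsection{Chains of Links}

\begin{proof}[Proof of Theorem 1]
For $k\in\Z$ put $r_k=2^{-|k|}d_M(p,q)$ and
\[
a_k=a(p,r_k)\ \text{ for }k\le0,\qquad a_k=a(q,r_k)\ \text{ for }k>0 .
\]
Lemma~\ref{link}, with $r=r_k$ and $s=r_{k+1}$, joins $a_k$ to $a_{k+1}$ by a curve $\gamma_k\subset H\setminus\Sigma$ of length at most $\Lambda r_k$ on which $\delta_{\bp}\ge r_k/\Lambda$. The concatenation of all $\gamma_k$ has length
\[
l\le\Lambda\sum_{k\in\Z}r_k=3\Lambda\,d_M(p,q).
\]
By \eqref{near} it tends to $p$ as $k\to-\infty$ and to $q$ as $k\to\infty$. Add these endpoints, parametrize by arc length, and call the result $\gamma$.

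Every parameter $t\in(0,l)$ belongs to some $\gamma_k$. If $k\le0$, then $t\le\Lambda\sum_{j\le k}r_j=2\Lambda r_k$. If $k>0$, then likewise $l-t\le2\Lambda r_k$. In both cases
\[
\min\{t,l-t\}\le2\Lambda r_k\le2\Lambda^2\,\delta_{\bp}(\gamma(t)).
\]
The theorem follows with $c=3\Lambda^2$.
\end{proof}

\section{Appendix: Standard Facts}

\head{I. Partial Regularity}
The singular set of an area minimizer $H$ is closed. It is empty for $n\le6$ and has Hausdorff dimension at most $n-7$ otherwise. The regular set is a smooth minimal hypersurface, it is dense in $H$, and it has finite volume in compact subsets of $M$. See \cite{Si1}, \S37.

\head{II. Decomposition}
Let $S$ be an integer rectifiable $n$-current with locally finite mass and $\partial S=0$, in an open set diffeomorphic to $\R^{n+1}$. Then there are sets $E_j$ of locally finite perimeter with $S=\sum_j\partial\llbracket E_j\rrbracket$ and $\|S\|=\sum_j\|\partial\llbracket E_j\rrbracket\|$. See \cite{Fe}, 4.5.17.

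\head{III. Support and Constancy}
Let $S$ be an integer rectifiable $n$-current with locally finite mass. If the support of $\partial S$ has $(n-1)$-dimensional Hausdorff measure zero, then $\partial S=0$, since $\partial S$ is a locally flat chain; see \cite{Fe}, 4.1.20. If $\partial S=0$ and, within some open set, $S$ is supported in a connected, relatively closed, smooth $n$-dimensional submanifold, then its multiplicity there is constant; see \cite{Fe}, 4.1.31.

\head{IV. Compactness and Smooth Convergence}
Consider hypersurfaces $H_i$ with base points $x_i\in H_i$ of one of two kinds:
\begin{itemize}
\item minimizing boundaries in $\R^{n+1}$;
\item rescalings $\lambda_iH\subset\lambda_iM$ with $\lambda_i\to\infty$, where the $x_i$ converge in $M$ to a point near which $H$ is a minimizing boundary.
\end{itemize}
In normal coordinates at $x_i$, the ambient metrics converge smoothly on compact sets to the Euclidean metric. A subsequence of the $H_i$ converges to a minimizing boundary $H_\infty\ni0$ in $\R^{n+1}$, locally in flat norm and in Hausdorff distance, and the volume measures converge weakly. For rescalings around a fixed point, $H_\infty$ is a cone, called a tangent cone.

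By the theorem of De Giorgi and Allard, each regular point of $H_\infty$ has a neighborhood in which, for large $i$, $H_i$ is a single smooth normal graph over a disc in $H_\infty$. These graphs converge smoothly to the disc. See \cite{Si1}, \S\S24 and 34--37, and for the Euclidean case also \cite{Gi}, Chs.~8 and~9.

\head{V. Subharmonic Functions}
Let $v$ be a continuous function on a Riemannian manifold. Suppose that at each point $z$ it is touched from below by a smooth function $\varphi$, defined near $z$, with $\Delta\varphi(z)\ge0$, as in \cite{Ca}. Then $\Delta v\ge0$ in the viscosity sense, and hence in the sense of distributions \cite{Is}.

\end{document}
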